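\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[hidelinks,hypertexnames=false]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Hb}{\overline H}\newcommand{\Lb}{\overline L}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
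\newcommand{\STD}{\textup{(A)}, \textup{(H)}, \textup{(G)}}
\newcommand{\CG}{\textup{(C$_\gamma$)}}\newcommand{\CT}{\textup{(C$_2$)}}
\numberwithin{equation}{section}

\title[Homogenization with degenerate viscosity]{Optimal convergence rates in the periodic homogenization of convex Hamilton--Jacobi equations with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the rate of periodic homogenization for convex
Hamilton--Jacobi equations whose viscosity has the size of the period.
The diffusion matrix is periodic and may degenerate, and the Hamiltonian
need only be locally Lipschitz. If the Hamiltonian is locally uniformly
convex in the directions of the diffusion, the rate is
$O(\eps|\log\eps|)$. For a nondegenerate diffusion we obtain the best
coefficient of the logarithm. For convexity of power type $\gamma>2$, put
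$\beta=\gamma/(2\gamma-2)$. The rate is then $O(\eps^\beta)$ for
nondegenerate diffusions and $O((\eps|\log\eps|)^\beta)$ in general.
Convexity alone gives $O(\sqrt\eps)$. Examples show that each of these
rates is attained. The proofs use exponentials of differences of exact
solutions in place of a two-scale expansion. They apply even if the
correctors depend discontinuously on the momentum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setting and main idea}
Let $n\ge1$ and $\T^n=\R^n/\Z^n$. We denote by $B_r$ the open ball of
radius $r$ about the origin, and by $|\cdot|$ the Euclidean norm of a
vector or a matrix. On $\R^n\times(0,\infty)$ we compare the solutions of
\begin{align}
 u^\eps_t+H(x/\eps,Du^\eps)&=\tfrac\eps2\tr\bigl(A(x/\eps)D^2u^\eps\bigr),
 &u^\eps(\cdot,0)&=g,\label{eq:micro}\\
 u_t+\Hb(Du)&=0,&u(\cdot,0)&=g.\label{eq:macro}
\end{align}
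The effective Hamiltonian comes from the cell problem
\begin{equation}\label{eq:cell}
 -\tfrac12\tr\bigl(A(y)D^2\chi_p\bigr)+H(y,p+D\chi_p)=\Hb(p)
 \quad\text{in }\T^n.
\end{equation}
No ellipticity is imposed. For some $a>0$ and $\kappa\ge0$ we assume
\begin{equation}\tag{A}
 A=\sigma\sigma^T,\qquad \sigma:\T^n\to\R^{n\times d},\qquad
 \tr A\le a,\qquad|\sigma(y)-\sigma(y')|\le\kappa|y-y'|.
\end{equation}
The Hamiltonian and the initial datum satisfy
\begin{equation}\tag{H}
\begin{gathered}
 H\text{ is locally Lipschitz on }\T^n\times\R^n\text{ and convex in }p,\\
 \lim_{r\to\infty}\essinf_{y\in\T^n,\ |p|\ge r}
 \bigl\{H^2+aH_y\cdot p-2a\kappa^2|p|^2\bigr\}=+\infty,
\end{gathered}
\end{equation}
\begin{equation}\tag{G}
 |g(z)-g(z')|\le K|z-z'|\qquad(z,z'\in\R^n).
\end{equation}
We begin with a standard reduction to a bounded set of momenta.

\begin{theorem}\label{thm:reduction}
Assume \STD. For each $\eps>0$, problem \eqref{eq:micro} has a unique
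continuous viscosity solution such that $u^\eps-g$ is bounded on bounded
time intervals. For each $p$, problem \eqref{eq:cell} has a Lipschitz
solution for exactly one constant $\Hb(p)$, and $\Hb$ is convex. There is
$R=R(H,n,a,\kappa,K)$ such that $u^\eps$ lies within $K\eps$ of a solution
of the same equation that is $R$-Lipschitz in $x$.
\end{theorem}

Fix the radius $R$ constructed in the proof. The rate depends on how
convex $H$ is in the directions where the diffusion acts. For
$2\le\gamma<\infty$, consider the condition that, for some $\lambda>0$,
\begin{equation}\tag{C$_\gamma$}
 H(y,p')-H(y,p)-\xi\cdot(p'-p)\ge\frac\lambda\gamma
 \bigl|\sigma(y)^T(p'-p)\bigr|^\gamma
\end{equation}
whenever $y\in\T^n$, $|p|,|p'|\le R+1$, and $\xi\in\partial_pH(y,p)$.
For smooth $H$, condition \CT\ says that $H_{pp}\ge\lambda A$ on this ball.
The main theorem concerns this case.

\begin{theorem}\label{thm:main}
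Assume \STD, and \CT. For $x\in\R^n$, $t\ge0$, and $\eps>0$,
\begin{equation}\label{eq:main}
 -\frac n{2\lambda}\,\eps\log\Bigl(1+\frac t\eps\Bigr)-C\eps
 \le u^\eps(x,t)-u(x,t)
 \le\frac{c_n}\lambda\,\eps\log\Bigl(1+\frac t\eps\Bigr)+C\eps,
\end{equation}
where $c_n=2(n+1)(n+2)^2$. If $A\ge\nu I$ for some $\nu>0$, then
\eqref{eq:main} holds with $c_n=n/2$.
\end{theorem}

The next theorem covers weaker convexity. For $\gamma>2$ we write
\[
 \beta=\frac\gamma{2\gamma-2}\in\Bigl(\frac12,1\Bigr),\qquad\alpha=1-\beta.
\]

\begin{theorem}\label{thm:range}
Assume \STD, and let $x\in\R^n$ and $t\ge2\eps>0$.
\begin{enumerate}
\item[(i)] With no further hypothesis,
$|u^\eps(x,t)-u(x,t)|\le C\sqrt{\eps t}$.
\item[(ii)] If \CG\ holds with $\gamma>2$, then
\[
 -Ct^{\alpha}\bigl(\eps\log(t/\eps)\bigr)^\beta
 \le u^\eps(x,t)-u(x,t)\le Ct^{\alpha}\eps^\beta.
\]
\item[(iii)] If also $A\ge\nu I$ for some $\nu>0$, then
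$|u^\eps(x,t)-u(x,t)|\le Ct^{\alpha}\eps^\beta$.
\end{enumerate}
\end{theorem}

For $t\le2\eps$ the error is at most $C\eps$. Throughout, $C$ and $c$ are
positive constants depending on $H,n,a,\kappa,K$. They may also depend on
$\gamma$ and $\min\{\lambda,1\}$ when \CG\ is assumed, and on $\nu$ when
$A\ge\nu I$ is assumed.

All these rates are attained. In particular, the logarithm in
Theorem~\ref{thm:range}(ii) cannot be removed.

\begin{theorem}\label{thm:optimal}
Put $e_\eps=u^\eps(0,1)-u(0,1)$, and let $\eps$ be small and $\gamma>2$.
\begin{enumerate}
\item[(i)] Let $A=I$ and $H=\lambda|p|^2/2$. For each sign there is a
bounded Lipschitz datum with
$e_\eps=\pm\frac n{2\lambda}\eps|\log\eps|+O(\eps)$.
\item[(ii)] Let $A=I$ and $g=\min\{|x|,1\}$. Then $e_\eps\ge c\eps^\beta$
for $H=|p|^\gamma$, and $e_\eps\ge c\sqrt\eps$ for $H=(|p|-1)_+^2$.
\item[(iii)] For $n=3$ there are $\sigma,H,g$, independent of $\eps$ and
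satisfying \STD, and \CG, such that
$e_\eps\le-c(\eps|\log\eps|)^\beta$.
\end{enumerate}
\end{theorem}

To describe the method, take $\eps=1$ and $t$ large. Every corrector gives
an exact solution
\[
 V_p(y,s)=p\cdot y-s\Hb(p)+\chi_p(y).
\]
When $A$ degenerates, $\chi_p$ need not be unique or continuous in $p$, and
$\Hb$ may have flat parts. We therefore keep $p$ frozen. If $v_1,v_2$ are
solutions and $\cL$ is the linearization of the equation at $v_1$, then
\CT\ gives
\[
 \cL\,e^{\lambda(v_1-v_2)}\ge0.
\]

For the lower bound, $v_1$ is the given solution and $v_2=V_p$. About
$t^{n/2}$ momenta determine the Hopf--Lax formula up to a bounded error.
Summing over them costs $\frac n{2\lambda}\log t$. For the upper bound,
$v_1=V_p$. The inequality then shows that the diffusion associated with
$\cL$ has a sample path all of whose arcs are optimal up to $O(\log t)$.
Finitely many such arcs can be reassembled to reach any target.

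When $\gamma>2$, these arguments lose a power of $\log t$. In the upper
bound we avoid the loss with a barrier made of only $n+1$ exponentials. In
the lower bound we avoid it by chaining, except in the situation of
Theorem~\ref{thm:optimal}(iii).

Section~\ref{sec:prelim} contains the reduction and two lemmas for
nondegenerate diffusions. The estimates are proved in
Section~\ref{sec:proof}, and the examples are in Section~\ref{sec:optimal}.

\subsection{History of the problem}
Periodic homogenization of first-order equations was established by Lions,
Papanicolaou, and Varadhan \cite{LPV}, and Evans \cite{Evans92} treated
viscous equations. The first rate, $O(\eps^{1/3})$, is due to
Capuzzo-Dolcetta and Ishii \cite{CDI}. For convex first-order equations,
Cooperman \cite{Coop} reached $O(\eps|\log\eps|)$ with a method of Alexander
\cite{Alex}. Tran and Yu \cite{TY} then obtained the optimal $O(\eps)$ with
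Burago's lemma \cite{Burago}.

Without oscillations, the $O(\sqrt\eps)$ rate for vanishing viscosity is
classical \cite{Fleming,CL}. Chaintron and Daudin \cite{CDq,CD} and Cirant
and Goffi \cite{CG} improved it to $O(\eps|\log\eps|)$ for uniformly convex
Hamiltonians. For Hamiltonians such as $|p|^\gamma$ with $\gamma>2$ and
semiconcave data, \cite{CG} gives exponents between $1/2$ and $1$ and leaves
their sharpness open.

Rates for the combined limit were studied by Camilli, Cesaroni, and Marchi
\cite{CCM}. For \eqref{eq:micro} with $A=I$, Qian, Sprekeler, Tran, and Yu
\cite{QSTY} proved the rate $O(\sqrt\eps)$, which is optimal without strict
convexity. Liu, Tran, and Yu \cite{LTY} proved \eqref{eq:main} with
$c_n=n/2$ for $A=I$ and $H=|p|^2/2+V(y)$. They asked whether the logarithmic
rate holds for other strictly convex Hamiltonians, and what the optimal rate
is for a general, possibly degenerate, matrix $A(y)$. The closest work to
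ours is that of Qin \cite{Qin}. It proves the bound
$C\eps[1+\log(1+t/\eps)]$ for $A=I$ and $H\in C^3$ with $H_{pp}>0$, by
corrector expansions that use the $C^3$ regularity of $\Hb$. It leaves open
both lower regularity and degenerate Hessians. Liu, Wang, and Zhang
\cite{LWZ} treat the different regime of a viscosity $\eps^s$ with $s>1$.

Several of our tools come from earlier work. The reduction by Bernstein's
method follows \cite{QSTY,Qin}. Linearization along a solution underlies
Evans's adjoint method \cite{Evans10}. Armstrong and Cardaliaguet \cite{AC}
used sums of exponentials of solutions to prove algebraic rates for viscous
equations in random media. Our basic lower bound is a form of their device
in which strict convexity absorbs the error. Convex combinations of nearly
optimal increments come from \cite{Alex,Coop}, and the cutting of curves
from \cite{Burago,TY}. As in \cite{LTY}, the upper coefficient $n/2$ is
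derived from a lower bound for the transition probabilities of a periodic
diffusion.

\subsection{What is sufficient and what remains}
For $\sigma=I$ we may take $a=n$ and $\kappa=0$. The limit in (H) is then
the one assumed in \cite{Qin}, and a continuous positive definite $H_{pp}$
gives \CT. Thus Theorem~\ref{thm:main} contains the main theorem of
\cite{Qin} and the global estimate of \cite{LTY}. If $\sigma=0$, then \CT\
holds for every $\lambda$. Letting $\lambda\to\infty$ in \eqref{eq:main}
recovers the rate $O(\eps)$ of \cite{TY} for Hamiltonians satisfying (H).

The model $H=|p|^\gamma+V(y)$, with $V$ Lipschitz and $\gamma>1$, satisfies
(H) for every Lipschitz $\sigma$. It satisfies \CT\ if $\gamma\le2$ and \CG\
if $\gamma>2$. So the logarithmic rate survives every degeneration of the
diffusion. By Theorem~\ref{thm:optimal}(ii), it does not extend to all
strictly convex Hamiltonians. This answers both questions of \cite{LTY}.

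Two finer points are not settled here. For degenerate $A$, we do not know
whether the upper bound in \eqref{eq:main} holds with $c_n=n/2$. Also, the
Hamiltonian in Theorem~\ref{thm:optimal}(iii) is convex of power type only
in the sense of \CG. We do not know whether the logarithm in
Theorem~\ref{thm:range}(ii) is needed for $|p|^\gamma+V(y)$ with degenerate
$A$.

\section{Preliminary results}\label{sec:prelim}
The substitution $v(y,s)=\eps^{-1}u^\eps(\eps y,\eps s)$ preserves the
Lipschitz constant of the datum and turns \eqref{eq:micro} into
\begin{equation}\label{eq:scaled}
 v_s+H(y,Dv)=\tfrac12\tr\bigl(A(y)D^2v\bigr).
\end{equation}
It leaves \eqref{eq:macro} unchanged. We take $\eps=1$ until
Section~\ref{subsec:conclusion}. Set
\[
 \cB=\overline B_{K+1},\qquad \ell_p(y,s)=p\cdot y-s\Hb(p),\qquad
 \Lb(q)=\max_{p\in\cB}\ell_p(q,1).
\]
The effective solution with a $K$-Lipschitz datum $f$ is
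\begin{equation}\label{eq:HL}
 \bar v(x,t)=\min_{z\in\R^n}\Bigl\{f(z)+t\Lb\Bigl(\frac{x-z}t\Bigr)\Bigr\}.
\end{equation}
This is the Hopf--Lax formula \cite{BE}. Restricting $p$ to $\cB$ replaces
the Legendre transform of $\Hb$ by its infimal convolution with
$(K+1)|\cdot|$. That does not affect the result, because $f$ is
$K$-Lipschitz.

\subsection{Proof of the reduction theorem}
The proof also constructs the smooth approximations on which all later
calculations are made.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\textit{Step 1. Smooth coefficients.}
Fix an even mollifier $\rho\ge0$ supported in $B_1$. Call $f$
\emph{admissible} if $f=\rho*f_0$ with $f_0$ a $(K+1)$-Lipschitz function.
Then $|Df|\le K+1$ and $|D^2f|\le c_\rho(K+1)$, where $c_\rho$ depends only
on $n$. Put
\[
 M=1+\max_{\T^n\times\cB}|H|+ac_\rho(K+1).
\]
Choose $R>K+2$ so that the expression in braces in (H) is at least $5M^2+2$
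almost everywhere on $\{|p|\ge R-1\}$. Let $\Lambda-1$ be a Lipschitz
constant of $H$ in $p$ on $\T^n\times\overline B_{R+2}$.

Let $\lambda$ be the constant in \CG\ if that condition is assumed, and
$\lambda=0$ otherwise. For small $\eta>0$, the function
\[
 \min_{|p'|\le R+2}\Bigl\{H(y,p')+\frac{\lambda\eta}2|p'|^2+\Lambda|p-p'|\Bigr\}
\]
is globally Lipschitz, and is convex and $\Lambda$-Lipschitz in $p$. It
equals $H+\lambda\eta|p|^2/2$ for $|p|\le R+2$. Let $H^\eta$ be its
convolution with $\rho_\eta(y)\rho_\eta(p)$, where
$\rho_\eta=\eta^{-n}\rho(\cdot/\eta)$. Let
$\sigma^\eta=(\rho_\eta*\sigma,\sqrt\eta\,I)$ and
$A^\eta=\sigma^\eta(\sigma^\eta)^T$. For small $\eta$, the matrix
$\sigma^\eta$ is $\kappa$-Lipschitz, $\tr A^\eta\le6a/5$, and
\begin{equation}\label{eq:annulus}
 (H^\eta)^2+aH^\eta_y\cdot p-2a\kappa^2|p|^2\ge5M^2+1
 \qquad(R\le|p|\le R+1).
\end{equation}
If $A\ge\nu I$, then $A^\eta\ge\nu I/2$. If \CG\ holds, we integrate it
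against the mollifier and use Jensen's inequality. For $|p|,|p'|\le R$,
$h=p'-p$, and $4R^2\eta\le1$, this gives
\begin{equation}\label{eq:smoothC}
\begin{aligned}
 H^\eta(y,p')-H^\eta(y,p)-H_p^\eta(y,p)\cdot h
 &\ge\frac\lambda\gamma|(\rho_\eta*\sigma)^Th|^\gamma+\frac{\lambda\eta}2|h|^2\\
 &\ge2^{1-\gamma/2}\frac\lambda\gamma|(\sigma^\eta)^Th|^\gamma.
\end{aligned}
\end{equation}
The constant is unchanged when $\gamma=2$. We omit the superscript $\eta$ in
Steps 2 and 3.

\textit{Step 2. The gradient bound.}
For admissible $f$, equation \eqref{eq:scaled} has a smooth solution whose
derivatives are bounded on bounded time intervals \cite[Chapter~V]{LSU}.
Comparison with $f\pm Ms$, and then with time translates, gives
$|v_s|\le M$. Put $Z=|Dv|^2/2$ and $\Theta=|D^2v\,\sigma|$. Differentiating
the equation gives
\begin{align*}
 Z_s+H_p\cdot DZ-\tfrac12\tr(AD^2Z)
 &\le-H_y\cdot Dv-\tfrac12\Theta^2+\kappa|Dv|\Theta\\
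 &\le-H_y\cdot Dv-\tfrac38\Theta^2+2\kappa^2|Dv|^2.
\end{align*}
Since $2|v_s+H|=|\tr(AD^2v)|\le(\tr A)^{1/2}\Theta$, we have
\[
 \tfrac38\Theta^2\ge\frac5{4a}(v_s+H)^2\ge\frac{H^2-5M^2}a.
\]
By \eqref{eq:annulus}, the right side of the inequality for $Z$ is at most
$-1/a$ wherever $R\le|Dv|\le R+1$. On any initial time interval where
$|Dv|\le R+1$, the maximum principle therefore gives $|Dv|\le R$. As
$\sup_y|Dv|$ is continuous in time, $|Dv|\le R$ for all times.

\textit{Step 3. The correctors.}
The smooth cell problem is uniformly elliptic, so it has a unique smooth
solution with $\chi_p(0)=0$; see \cite{Evans92}. Comparison shows that $\Hb$
is $\Lambda$-Lipschitz and that $|\Hb|\le M$ on $\cB$. Averaging correctors
shows that $\Hb$ is convex.

For $p\in\cB$, let $v$ have the admissible datum $p\cdot y$. The function
$v-\ell_p-\chi_p$ is periodic and solves a linear uniformly parabolic
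equation with no term of order zero. By the Harnack inequality, its
oscillation tends to zero as $s\to\infty$. Step 2 then yields
$|p+D\chi_p|\le R$.

\textit{Step 4. The limit $\eta\to0$.}
The bounds above are independent of $\eta$. Along subsequences, the
solutions and correctors converge locally uniformly to Lipschitz viscosity
solutions of the original equations. Indeed, their gradients stay in
$\overline B_R$, where $H^\eta\to H$.

For \eqref{eq:scaled}, comparison holds between a subsolution and a
supersolution with bounded difference if one of them is Lipschitz in space.
This follows from the usual doubling of variables \cite{CIL}, in which the
test gradients then remain bounded. Hence the limit solution and the cell
constant are unique. In particular, $\Hb^\eta\to\Hb$ uniformly on $\cB$, so
the functions \eqref{eq:HL} converge as well. Increasing $K$ covers every
$p$.

Steps 1 and 2 also apply to the data $\rho_\delta*g$, with $R$ depending on
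$\delta$. By comparison, the corresponding solutions converge uniformly as
$\delta\to0$, and their limit is the only solution with datum $g$ in the
stated class. It differs by at most $K$ from the solution with datum
$\rho*g$.
\end{proof}

By Step 4, it suffices to estimate $v-\bar v$ for the smooth coefficients
and the datum $f=\rho*g$, with constants independent of $\eta$. We work in
this setting until Section~\ref{subsec:conclusion}, and we again omit
$\eta$. Thus $|H_p|\le\Lambda$, $\tr A\le2a$, and every solution with an
admissible datum is smooth, with
\begin{equation}\label{eq:bounds}
 |v_s|\le M,\qquad|Dv|\le R.
\end{equation}
For $p\in\cB$, the solution $V_p=\ell_p+\chi_p$ also satisfies
\eqref{eq:bounds}, and $|\chi_p|\le C_0:=\sqrt n(R+K+1)$. Suppressing the
variable $y$, we write
\[
 \cR(p',p)=H(y,p')-H(y,p)-H_p(y,p)\cdot(p'-p)\ge0.
\]
Finally, put $b_p=H_p(y,DV_p)$ and $\Box=[0,1)^n$. With $W$ a Brownian
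motion, the \emph{$p$-diffusion} is the solution of
\[
 \dd X_r=-b_p(X_r)\dd r+\sigma(X_r)\dd W_r.
\]

\subsection{The cell problem for a nondegenerate diffusion}
The two lemmas of this subsection are used only for the statements that
assume $A\ge\nu I$.

\begin{lemma}\label{lem:cell}
Suppose $A\ge\nu I$. Then $\Hb$ is differentiable and
$\|D\chi_{p'}-D\chi_p\|_\infty\le C|p'-p|$. Under \CG,
\begin{equation}\label{eq:Hbarconvex}
 \Hb(p')-\Hb(p)-D\Hb(p)\cdot(p'-p)\ge c|p'-p|^\gamma\qquad(p,p'\in\cB).
\end{equation}
\end{lemma}
\begin{proof}
Write $\cA_bw=-\frac12\tr(AD^2w)+b\cdot Dw$. For periodic $w$ and
$|b|\le\Lambda$,
\begin{equation}\label{eq:linear}
 \|Dw\|_\infty\le C\|\cA_bw\|_\infty.
\end{equation}
Indeed, the Harnack inequality for $w-\min w$ bounds the oscillation of $w$,
and the $W^{2,r}$ estimate with $r>n$ then bounds its gradient
\cite[Chapter~9]{GT}. Subtracting two cell equations shows that
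$w=\chi_{p'}-\chi_p$ satisfies $|\cA_bw|\le2\Lambda|p'-p|$ for some such
$b$. This proves the bound on $Dw$.

Let $\pi_p$ be the periodic probability density with $\cA_{b_p}^*\pi_p=0$.
Since $A$ is Lipschitz, this equation has divergence form with bounded
coefficients. Harnack's inequality \cite[Chapter~8]{GT} gives $\pi_p\ge c$.
The difference of the cell equations can also be written as
\[
 \Hb(p')-\Hb(p)=\cA_{b_p}w+b_p\cdot(p'-p)+\cR(DV_{p'},DV_p).
\]
Integrate against $\pi_p$. As $H$ is smooth, the last term contributes
$O(|p'-p|^2)$, so $D\Hb(p)=\int b_p\pi_p$. Under \CG, that term contributes
at least $c\int|p'-p+Dw|^\gamma\dd y$. By Jensen's inequality and
periodicity, this is at least $c|p'-p|^\gamma$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose $A\ge\nu I$. Let $X$ be the $p$-diffusion started at $x$. For every
integer $t\ge C$, the point $z=x-tD\Hb(p)$ satisfies
$\PP(X_t\in z+\Box)\ge ct^{-n/2}$.
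\end{lemma}
\begin{proof}
The function $D\Hb(p)-b_p$ has mean zero for $\pi_p$. Hence
$\cA_{b_p}\psi=D\Hb(p)-b_p$ has a periodic solution, and \eqref{eq:linear}
allows us to take $\|\psi\|_{C^1}\le C$. The process
$X_r+\psi(X_r)+rD\Hb(p)$ is a martingale, so $\E|X_t-z|^2\le Ct$.

We now split off a binomial part of $X_t$, as in \cite{McD}. Let
$P(y,\cdot)$ be the law of $X_1$ started at $y$. By Aronson's Gaussian lower
bound \cite{Aronson}, its density is at least $c$ on $y+[-1,1)^n$. Thus, for
a constant $\theta\in(0,1)$,
\[
 P(y,\cdot)=\theta\operatorname{Unif}\bigl(y+[-1,1)^n\bigr)+(1-\theta)P'(y,\cdot),
\]
where the Markov kernel $P'$ commutes with lattice translations.

Define a chain $Y$ from $x$ as follows. With probability $\theta$ it adds a
uniform point of $\Box$, and otherwise it moves by $P'$. Let $N$ count the
steps of the first kind up to time $t$. Given $(Y,N)$, let $S$ be a sum of
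$N$ independent uniform points of $\{0,1\}^n$. A uniform point of $\Box$
minus an independent uniform point of $\{0,1\}^n$ is uniform on $[-1,1)^n$.
By translation invariance, $X_t$ therefore has the law of $Y_t-S$.

With $\mathbf1=(1,\dots,1)$, it follows that
$\E|Y_t-z-N\mathbf1/2|^2\le Ct$. For large $t$, the event
\[
 N\ge\theta t/2,\qquad|Y_t-z-N\mathbf1/2|\le C\sqrt t
\]
has probability at least $1/2$. On this event, the local de Moivre--Laplace
theorem gives conditional probability at least $ct^{-n/2}$ to
$S=\lfloor Y_t-z\rfloor$. That equality means $Y_t-S\in z+\Box$.
\end{proof}

\section{Proof of the global estimates}\label{sec:proof}
\subsection{Preparations}
Call a pair $(\mu,\omega)$, with $\mu>0$ and $\omega\ge0$, \emph{allowed} if
\begin{equation}\label{eq:allowed}
 \cR(p',p)\ge\frac\mu2|\sigma^T(p'-p)|^2-\omega\qquad(|p|,|p'|\le R).
\end{equation}
Under \CT, the pair $(\lambda,0)$ is allowed. Under \CG\ with $\gamma>2$,
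\eqref{eq:smoothC} and Young's inequality show that
\begin{equation}\label{eq:pairs}
 (\mu,C\mu^{\beta/\alpha})\text{ is allowed for every }\mu>0,
\end{equation}
since $\beta/\alpha=\gamma/(\gamma-2)$. If $H$ is merely convex, we set
$\alpha=\beta=1/2$. Then \eqref{eq:pairs} still holds, because $\cR\ge0$.

Let $v_1,v_2$ be smooth solutions satisfying \eqref{eq:bounds}. The
linearization at $v_1$ is
\[
 \cL=\partial_s+H_p(y,Dv_1)\cdot D-\tfrac12\tr(AD^2).
\]
Subtracting the two equations gives
\begin{equation}\label{eq:difference}
 \cL(v_1-v_2)=\cR(Dv_2,Dv_1)\ge0.
\end{equation}
For any smooth $Z$ we have
$\cL e^{\mu Z}=\mu e^{\mu Z}(\cL Z-\frac\mu2|\sigma^TDZ|^2)$. Hence every
allowed pair satisfies
\begin{equation}\label{eq:exp}
 \cL\exp\{\mu(v_1-v_2+\omega s)\}\ge0.
\end{equation}

Given $t>0$, the diffusion associated with $\cL$ solves
\[
 \dd X_r=-H_p\bigl(X_r,Dv_1(X_r,t-r)\bigr)\dd r+\sigma(X_r)\dd W_r
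 \qquad(0\le r\le t).
\]
We denote its filtration by $(\cF_r)$. It\^o's formula reads
\begin{equation}\label{eq:ito}
 \dd Z(X_r,t-r)=-\cL Z\dd r+DZ\cdot\sigma\dd W_r.
\end{equation}
We will use that $\E\exp(\mu N-\frac{\mu^2}2\langle N\rangle)\le1$ for a
continuous martingale $N$ starting at zero. We will also use the following
consequence of Jensen's inequality:
\begin{equation}\label{eq:max}
 \E e^{\mu\xi_i}\le1\quad(1\le i\le k)
 \qquad\Longrightarrow\qquad\E\max_i\xi_i\le\mu^{-1}\log k.
\end{equation}

The next lemma is a form of Dudley's approximation of convex bodies by
polytopes \cite{Dudley}.

\begin{lemma}\label{lem:net}
For $t\ge1$ there is a set $\cN\subset\cB$ with at most $Ct^{n/2}$ points
such that, for all $\xi\in\R^n$,
\[
 t\Lb(\xi/t)\le\max_{p\in\cN}\ell_p(\xi,t)+1
 +2(K+1)\bigl(|\xi|-(\Lambda+1)t\bigr)_+.
\]
\end{lemma}
\begin{proof}
Let $\{w_i\}$ be a $t^{-1/2}$-net of $\overline B_{K+\Lambda+2}$ with at
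most $Ct^{n/2}$ points. Let $p_i$ maximize $p\cdot w_i-|p|^2/2-\Hb(p)$ on
$\cB$, and put $q_i=w_i-p_i$ and $\cN=\{p_i\}$. Then
$\Hb(p)\ge\Hb(p_i)+q_i\cdot(p-p_i)$ for $p\in\cB$.

Given $|q|\le\Lambda+1$, choose $p\in\cB$ with $\Lb(q)=\ell_p(q,1)$, and
choose $w_i$ within $t^{-1/2}$ of $p+q$. Then
\[
 \Lb(q)-\ell_{p_i}(q,1)\le(p-p_i)\cdot(q-q_i)\le\tfrac14|p+q-w_i|^2\le\frac1{4t}.
\]
This covers $|\xi|\le(\Lambda+1)t$. The remaining $\xi$ follow because
$t\Lb(\xi/t)$ and the maximum over $\cN$ are $(K+1)$-Lipschitz in $\xi$.
\end{proof}

\subsection{Lower bound}
\begin{proposition}\label{prop:lower}
Let $x\in\R^n$ and $t\ge4$.
\begin{enumerate}
\item[(a)] For every allowed pair,
$\bar v(x,t)-v(x,t)\le C+\mu^{-1}(\frac n2\log t+C)+\omega t$.
\item[(b)] If $A\ge\nu I$ and \CG\ holds with $\gamma>2$, then
$\bar v(x,t)-v(x,t)\le Ct^\alpha$.
\item[(c)] In all cases, $\bar v(x,t)-v(x,t)\le C\sqrt t$.
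\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Construction.}
Linearize at $v$, and start the associated diffusion at $X_0=x$. For
$p\in\cB$ and $0\le r\le t$, put
\[
 Y_p(r)=v(X_r,t-r)-v(x,t)+\ell_p(x-X_r,r).
\]
Taking $z=X_t$ in \eqref{eq:HL} gives
\begin{equation}\label{eq:start}
 \bar v(x,t)-v(x,t)\le\E\max_{p\in\cB}Y_p(t).
\end{equation}
By \eqref{eq:difference} and \eqref{eq:ito} applied to $v-V_p$,
\begin{equation}\label{eq:decomp}
 Y_p(r)=M_p(r)-Q_p(r)+\chi_p(X_r)-\chi_p(x),
\end{equation}
where, with the integrands evaluated along the diffusion,
\[
 M_p(r)=\int_0^r(Dv-DV_p)\cdot\sigma\dd W,\qquad
 Q_p(r)=\int_0^r\cR(DV_p,Dv)\dd r'.
\]
The process $Q_p$ is nonnegative and nondecreasing.

\smallskip
\noindent\textbf{Proof of (a).}
We have $|x-X_t|\le\Lambda t+|\int_0^t\sigma\dd W|$, so
\[
 \E\bigl(|x-X_t|-(\Lambda+1)t\bigr)_+
 \le t^{-1}\E\Bigl|\int_0^t\sigma\dd W\Bigr|^2\le2a.
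\]
By Lemma~\ref{lem:net}, we may replace $\cB$ by $\cN$ in \eqref{eq:start} at
a cost $C$. Inequality \eqref{eq:allowed} gives
$Q_p(t)\ge\frac\mu2\langle M_p\rangle(t)-\omega t$. Now \eqref{eq:decomp}
and \eqref{eq:max} yield
\[
 \E\max_{p\in\cN}Y_p(t)\le2C_0+\omega t+\mu^{-1}\log\#\cN.
\]

\smallskip
\noindent\textbf{Proof of (b).}
Put $\Phi(r)=\E\max_{p\in\cB}Y_p(r)$. By \eqref{eq:bounds}, $\Phi(r)\le C$
for $r\le2$. It is enough to show that $\Phi(2r)\le\Phi(r)+Cr^\alpha$ for
$1\le r\le t/2$, and then to sum over $r=2^{-k}t$.

Let $p_0$ be the maximizer of $p\mapsto Y_p(r)$ on $\cB$. By
\eqref{eq:Hbarconvex}, it is unique and $\cF_r$-measurable, and
$Y_p(r)\le Y_{p_0}(r)-cr|p-p_0|^\gamma$. Define
\[
 G_p=[M_p(2r)-M_p(r)]-[M_{p_0}(2r)-M_{p_0}(r)].
\]
The second bracket has mean zero. Hence \eqref{eq:decomp} gives
\[
 \Phi(2r)\le\Phi(r)+2C_0+\E\sup_{p\in\cB}\{G_p-cr|p-p_0|^\gamma\}.
\]

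By Lemma~\ref{lem:cell}, $G_p-G_{p'}$ is a martingale increment with
quadratic variation at most $Cr|p-p'|^2$. Conditionally on $\cF_r$, the
process $G$ thus has sub-Gaussian increments for the metric
$C\sqrt r|p-p'|$. Put $\delta_k=2^kr^{-\beta/\gamma}$ and
$S_k=\sup_{|p-p_0|\le\delta_k}|G_p|$. Dudley's entropy bound
\cite[Section~8.1]{Ver} gives $\E S_k^2\le Cr\delta_k^2$. Splitting $\cB$
into annuli about $p_0$, we obtain
\[
 \sup_{p\in\cB}\{G_p-cr|p-p_0|^\gamma\}
 \le S_0+\sum_{k\ge1}(S_k-cr\delta_{k-1}^\gamma)_+
 \le S_0+\sum_{k\ge1}\frac{S_k^2}{cr\delta_{k-1}^\gamma}.
\]
Since $\gamma>2$, the expectation of the right side is at most
$C\sqrt r\,\delta_0+C\delta_0^{2-\gamma}\le Cr^\alpha$.

\smallskip
\noindent\textbf{Proof of (c).}
Here $\chi_p$ has no continuity in $p$, and we replace it by an estimate
along the diffusion. Put $N_p=\int D\chi_p\cdot\sigma\dd W$. Unless
integrated against, processes are evaluated at time $t$.

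For $p,p'\in\cB$, let $w=\chi_p-\chi_{p'}$ and $N=N_p-N_{p'}$. By
\eqref{eq:difference},
\[
 \bigl|\cL w-\cR(DV_{p'},Dv)+\cR(DV_p,Dv)\bigr|\le2\Lambda|p-p'|.
\]
Since $|w|\le2C_0$, applying \eqref{eq:ito} to $w$ and to $w^2$ gives
\begin{gather}
 Q_{p'}\le Q_p+|N|+C(1+t|p-p'|),\label{eq:Qcompare}\\
 \langle N\rangle+2\int_0^tw\dd N\le C_1U(p,p'),\qquad
 U(p,p')=1+t|p-p'|+Q_p+Q_{p'}.\notag
\end{gather}
For $0<\mu\le1/(8C_0)$, the martingale
$\widetilde N=-\int(\mu+4\mu^2w)\dd N$ satisfies
$\langle\widetilde N\rangle\le4\mu^2\langle N\rangle$. Therefore
$\widetilde N-\frac12\langle\widetilde N\rangle\ge-\mu N-2C_1\mu^2U(p,p')$,
and
\begin{equation}\label{eq:increment}
 \E\exp\bigl\{\mu[N_{p'}-N_p-2C_1\mu U(p,p')]\bigr\}\le1.
\end{equation}

Choose $J$ with $\sqrt t\le2^J<2\sqrt t$. For $0\le j\le J$, let
$\cN_j\subset\cB$ be a $2^{-j}$-net with at most $C2^{jn}$ points. We have
$|Y_p-Y_{p'}|\le(|x-X_t|+\Lambda t)|p-p'|$. Also,
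$M_p+N_p=\int(Dv-p)\cdot\sigma\dd W$ is affine in $p$, so
$\E\max_{\cB}|M_p+N_p|\le C\sqrt t$. By \eqref{eq:start} and
\eqref{eq:decomp}, it remains to prove
\begin{equation}\label{eq:chain}
 \E\max_{p\in\cN_J}(-N_p-Q_p)\le C\sqrt t.
\end{equation}

For $j\ge1$, give each $p\in\cN_j$ a parent $p^-\in\cN_{j-1}$ with
$|p-p^-|\le2^{1-j}$. With a small constant $c_0$, set
$\mu_j=c_0(2^j/t)^{1/2}$ and
\[
 \Xi_j=\max_{p\in\cN_j}\{N_{p^-}-N_p-2C_1\mu_jU(p,p^-)\},\qquad
 N^*=\max_{0\le j\le J}\max_{p\in\cN_j}|N_p|.
\]
By \eqref{eq:increment} and \eqref{eq:max},
$\E\Xi_j\le Cj2^{-j/2}\sqrt t$. Since $\langle N_p\rangle\le Ct$,
\eqref{eq:max} also gives $\E N^*\le C\sqrt{t\log t}$.

Let $p\in\cN_J$ have the ancestors $p^j\in\cN_j$. Then
$|p-p^j|\le2^{1-j}$, so \eqref{eq:Qcompare} gives
$U(p^j,p^{j-1})\le C(2^{-j}t+Q_p+N^*)$. Summing along the ancestors,
\[
 -N_p\le|N_{p^0}|+\sum_{j=1}^J\Xi_j
 +C_2\sum_{j=1}^J\mu_j(2^{-j}t+Q_p+N^*),
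\]
where $C_2$ does not depend on $c_0$. Fix $c_0$ so that
$C_2\sum_j\mu_j\le t^{-1/4}$ and $\mu_J\le1/(8C_0)$. Then
\[
 -N_p-Q_p\le\max_{p'\in\cN_0}|N_{p'}|+\sum_{j=1}^J\Xi_j+C\sqrt t+t^{-1/4}N^*.
\]
Taking the maximum over $p$ and then the expectation proves
\eqref{eq:chain}.
\end{proof}

\subsection{Upper bound}
We first treat \CT. The following lemma converts values of a solution into
bounds on transition probabilities.

\begin{lemma}\label{lem:hitting}
Assume \CT. Let $w$ be a solution with an admissible datum, let $p\in\cB$,
and let $X$ be the $p$-diffusion started at $y$. For $z\in\R^n$ and
$s\ge0$,
\[
 \PP(X_s\in z+\Box)\le
 \exp\bigl\{-\lambda[w(y,s)-w(z,0)-\ell_p(y-z,s)-C]\bigr\}.
\]
\end{lemma}
\begin{proof}
Linearize at $V_p$. By \eqref{eq:exp} and \eqref{eq:ito}, the process
$\exp\{\lambda(V_p-w)(X_r,s-r)\}$ is a nonnegative supermartingale. Its
initial value is at most $\exp\{\lambda(\ell_p(y,s)+C_0-w(y,s))\}$. On the
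event in question, its final value is at least
$\exp\{\lambda(p\cdot z-w(z,0)-C)\}$.
\end{proof}

\begin{proposition}\label{prop:upper2}
Assume \CT. For $x\in\R^n$ and every integer $t\ge C$,
\[
 v(x,t)-\bar v(x,t)\le C+\frac{c_n}\lambda\log t,
\]
where $c_n=2(n+1)(n+2)^2$. If $A\ge\nu I$, one may take $c_n=n/2$.
\end{proposition}
\begin{proof}
\textbf{The nondegenerate case.}
Let $z$ be a minimizer in \eqref{eq:HL}, and put $q=(x-z)/t$. By
\eqref{eq:Hbarconvex}, $\Lb$ is differentiable, and $p=D\Lb(q)$ is the
maximizer defining $\Lb(q)$. Minimality gives $p=Df(z)$, so $|p|\le K$ and
$p$ is interior to $\cB$. Hence $q=D\Hb(p)$ and
$\bar v(x,t)=f(z)+\ell_p(x-z,t)$. Lemmas~\ref{lem:local} and
\ref{lem:hitting} now give
\[
 ct^{-n/2}\le\exp\{-\lambda[v(x,t)-\bar v(x,t)-C]\},
\]
which is the assertion. We turn to general $A$.

\smallskip
\noindent\textbf{A subadditive cost.}
Let $m$ be the solution with the admissible datum $\rho*((K+1)|\cdot|)$. It
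is $R$-Lipschitz in space, and its lattice translates are solutions.
Comparison with these translates gives
\begin{equation}\label{eq:mlip}
 m(\xi',s)\le m(\xi,s)+(K+1)|\xi'-\xi|+C.
\end{equation}
It also shows that a solution $w$ with $w(y,0)\le(K+1)|y-\xi|$ satisfies
$w(y,s)\le m(y-\xi,s)+C$. We apply this, after subtracting constants, to the
time translates of $m$ and to $v$. The result is
\begin{gather}
 m(\xi+\xi',s+s')\le m(\xi,s)+m(\xi',s')+C,\label{eq:subadd}\\
 v(x,t)\le f(z)+m(x-z,t)+C\qquad(z\in\R^n).\notag
\end{gather}
By \eqref{eq:HL}, it suffices to prove
\begin{equation}\label{eq:mgoal}
 m(\xi,t)\le t\Lb(\xi/t)+C+\frac{c_n}\lambda\log t\qquad(\xi\in\R^n).
\end{equation}

\smallskip
\noindent\textbf{Curves with nearly optimal arcs.}
Fix $p\in\cB$ and put $e=m-\ell_p$. This function is Lipschitz with constant
$C$. We construct a piecewise linear curve $\Gamma_p:[0,t]\to\R^n$ such that
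\begin{equation}\label{eq:arcs}
 e\bigl(\Gamma_p(s')-\Gamma_p(s),s'-s\bigr)\le E:=C+\frac{2n+4}\lambda\log t
 \qquad(0\le s\le s'\le t).
\end{equation}

Let $X$ be the $p$-diffusion started at the origin, observed at the grid
times $i/t$, $0\le i\le t^2$. Let $G$ be the event that all increments
between consecutive grid times have length at most one. The drift is
bounded, so for large $t$ the exponential martingale inequality gives
$\PP(G^c)\le Ct^2e^{-ct}\le1/2$.

Fix grid times $s\le s'$ and $k\in\Z^n$. The Markov property and
Lemma~\ref{lem:hitting}, with $w=m(\cdot-k,\cdot)$, give
\[
 \PP(X_{s'}\in k+\Box\mid\cF_s)\le\exp\{-\lambda[e(X_s-k,s'-s)-C]\}.
\]
On $G$ we have $|X_{s'}-X_s|\le t^2$. Summing over the at most $Ct^{2n}$
cubes within this distance of $X_s$, we get
\[
 \E\bigl[\mathbf1_G\exp\{\lambda e(X_s-X_{s'},s'-s)\}\bigr]\le Ct^{2n}e^{C\lambda}.
\]
There are at most $4t^4$ pairs of grid times. Hence some sample path in $G$
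satisfies
\[
 \sum_{s\le s'}\exp\{\lambda e(X_s-X_{s'},s'-s)\}\le Ct^{2n+4}e^{C\lambda}.
\]
Let $\Gamma_p$ interpolate $-X$ linearly between the grid times for this
sample. Then \eqref{eq:arcs} holds at grid times. It extends to all times
because $e$ is Lipschitz and the grid increments are bounded by one.

\smallskip
\noindent\textbf{Cutting and reassembling.}
Put $\xi_p=\Gamma_p(t)-\Gamma_p(0)$. Let $\mathcal S\subset\R^{n+1}$ be the
convex hull of the points $(\xi_p,\ell_p(\xi_p,t))$, $p\in\cB$. By the
minimax theorem,
\begin{align*}
 \inf_{(\zeta,h)\in\mathcal S}\{h+(K+1)|\xi-\zeta|\}
 &=\max_{p\in\cB}\inf_{(\zeta,h)\in\mathcal S}\{h+p\cdot(\xi-\zeta)\}\\
 &\le\max_{p\in\cB}\ell_p(\xi,t)=t\Lb(\xi/t).
\end{align*}
Carath\'eodory's theorem then gives $p_1,\dots,p_{n+2}\in\cB$ and convex
weights $\theta_j$ such that $\zeta=\sum_j\theta_j\xi_{p_j}$ satisfies
\begin{equation}\label{eq:mixture}
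 \sum_j\theta_j\ell_{p_j}(\xi_{p_j},t)+(K+1)|\xi-\zeta|\le t\Lb(\xi/t)+1.
\end{equation}

We use the following theorem of Stromquist and Woodall \cite{SW}. Given
$k\ge2$ nonatomic probability measures on an interval and $\theta\in[0,1]$,
some union of at most $k$ subintervals has mass $\theta$ for each of them.
Apply it to the normalizations of $\dd s$ and of
$(N+\dot\Gamma_{p_j}\cdot e_i)\dd s$, $1\le i\le n$, where $e_i$ are the
coordinate vectors and $N>\|\dot\Gamma_{p_j}\|_\infty$. We obtain at most
$n+1$ disjoint intervals of total length $\theta_jt$ on which the increments
of $\Gamma_{p_j}$ add up to $\theta_j\xi_{p_j}$.

Now add \eqref{eq:arcs} over all these intervals and all $j$. Since $\ell_p$
is linear in $(y,s)$, inequality \eqref{eq:subadd} gives
\[
 m(\zeta,t)\le\sum_j\theta_j\ell_{p_j}(\xi_{p_j},t)+(n+1)(n+2)(E+C).
\]
Together with \eqref{eq:mlip} and \eqref{eq:mixture}, this proves
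\eqref{eq:mgoal}.
\end{proof}

For weaker convexity we use a comparison argument. It involves only $n+2$
correctors at a time, so no logarithm appears.

\begin{proposition}\label{prop:upper}
Assume \CG\ with $\gamma>2$, or assume only convexity and take
$\alpha=1/2$. Then $v(x,t)-\bar v(x,t)\le Ct^\alpha$ for $x\in\R^n$ and
$t\ge1$.
\end{proposition}
\begin{proof}
\textbf{Construction.}
Translate the coordinates and add a constant to $f$ so that $z=0$ is a
minimizer in \eqref{eq:HL} at $(x,t)$ and $f(0)=0$. Put
\[
 F(y,s)=\max_{p\in\cB}\ell_p(y,s),\qquad
 \Psi(T)=\sup_{\R^n\times[0,T]}(v-F).
\]
Then $F(x,t)=\bar v(x,t)$. Also $F(\cdot,0)\ge f$, so $\Psi(T)\le2MT$. Let
$\theta=1/(16n)$, $T\ge1$, and $T_0=(1-\theta)T$. We claim that, for every
allowed pair,
\begin{equation}\label{eq:recursion}
 \Delta:=\Psi(T)-\Psi(T_0)\le C(1+\mu^{-1}+\omega T).
\end{equation}
Taking $\mu=T^{-\alpha}$ in \eqref{eq:pairs} then gives
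$\Delta\le CT^\alpha$. Summation over $T=(1-\theta)^kt$ proves the
proposition.

To prove the claim, define $\delta>0$ by
\begin{equation}\label{eq:delta}
 \frac{\delta T}{8n}=4C_0+\omega T+\mu^{-1}\log(2n+2).
\end{equation}
Fix $(y_1,s_1)$ with $T_0<s_1\le T$, and put
\[
 q=y_1/s_1,\qquad\varphi(p)=\Lb(q)-\ell_p(q,1),\qquad
 P=\{p\in\cB:\varphi(p)\le\delta\}.
\]
The function $\varphi$ is convex and nonnegative on $\cB$, and it vanishes
at some $p_*\in\cB$. Thus $P$ is a compact convex set with nonempty
interior. Let $p_0,\dots,p_n$ be the vertices of a simplex of largest volume
in $P$, and let $\bar p$ be their mean. Define
\[
 \|h\|=\max_{0\le i\le n}(p_i-\bar p)\cdot h,\qquad h(y,s)=sq-y.
\]
This gauge is positive for $h\ne0$. We compare on the compact slanted
cylinder
\[
 \Omega=\Bigl\{(y,s):T_0\le s\le s_1,\ \|h(y,s)\|\le\frac{\delta T_0}{4n}\Bigr\}.
\]
For every $p\in\cB$,
\begin{equation}\label{eq:ell}
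 (\ell_p-\ell_{\bar p})(y,s)=-(p-\bar p)\cdot h(y,s)-s\bigl(\varphi(p)-\varphi(\bar p)\bigr).
\end{equation}

\smallskip
\noindent\textbf{Checking that $F$ is almost affine on $\Omega$.}
By maximality of the volume, every point of $P$ has barycentric coordinates
in $[-1,1]$. The numbers $(p_i-\bar p)\cdot h$ have sum zero, so their
absolute values add up to at most $2n\|h\|$. Hence
$|(p-\bar p)\cdot h|\le2n\|h\|$ for $p\in P$.

By convexity, any $p\in\cB$ equals $p_*+r(p'-p_*)$ with $p'\in P$ and
$r=1+\varphi(p)/\delta$. On $\Omega$ this gives
\[
 |(p-\bar p)\cdot h|\le(2n+4nr)\|h\|\le\tfrac32\delta T_0+T_0\varphi(p).
\]
Since $s\ge T_0$ and $\varphi(\bar p)\le\delta$, identity \eqref{eq:ell}
yields
\begin{equation}\label{eq:flat}
 0\le F-\ell_{\bar p}\le3\delta T\qquad\text{on }\Omega.
\end{equation}

\smallskip
\noindent\textbf{Checking the barrier.}
Let $\cL$ be the linearization at $V_{\bar p}$. Put
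$Z_i=V_{\bar p}-V_{p_i}$ and
\[
 \Theta_i(y,s)=\exp\bigl\{\mu[Z_i(y,s)-Z_i(y_1,s_1)+\omega(s-s_1)]\bigr\}.
\]
Then $\Theta_i(y_1,s_1)=1$, and $\cL\Theta_i\ge0$ by \eqref{eq:exp}. Because
$h(y_1,s_1)=0$ and $s_1-s\le\theta T$, identity \eqref{eq:ell} shows that
\[
 Z_i(y,s)-Z_i(y_1,s_1)\ge(p_i-\bar p)\cdot h(y,s)-\theta\delta T-4C_0
 \qquad\text{on }\Omega.
\]
At each point of the lateral boundary, the first term on the right equals
$\delta T_0/(4n)$ for some $i$. Moreover,
$\delta T_0/(4n)-\theta\delta T\ge\delta T/(8n)$. By \eqref{eq:delta}, we
have $\sum_i\Theta_i\ge2n+2$ on the lateral boundary.

\smallskip
\noindent\textbf{Comparison.}
On the bottom of $\Omega$ we have $v-F\le\Psi(T_0)$. On the lateral boundary
we have $v-F\le\Psi(T_0)+\Delta$. Therefore \eqref{eq:flat} gives
\[
 v-V_{\bar p}\le\Psi(T_0)+3\delta T+C_0+\frac\Delta{2n+2}\sum_{i=0}^n\Theta_i
\]
on the parabolic boundary of $\Omega$. The left side is a subsolution for
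$\cL$ by \eqref{eq:difference}, and the right side is a supersolution. The
inequality thus holds at $(y_1,s_1)$. Since $F\ge V_{\bar p}-C_0$,
\[
 (v-F)(y_1,s_1)\le\Psi(T_0)+3\delta T+2C_0+\Delta/2.
\]
Taking the supremum over $(y_1,s_1)$ gives $\Delta\le6\delta T+4C_0$. By
\eqref{eq:delta}, this is \eqref{eq:recursion}.
\end{proof}

Under \CT, the choice $(\mu,\omega)=(\lambda,0)$ in \eqref{eq:recursion}
gives a second proof of an upper bound $C(1+\log t)$. It does not give the
coefficient $c_n/\lambda$.

\subsection{Conclusion}\label{subsec:conclusion}
\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:range}]
Both $v$ and $\bar v$ are $M$-Lipschitz in time and start from $f$. Their
difference is therefore bounded on bounded time intervals, and it suffices
to consider large integer times.

Under \CT, apply Proposition~\ref{prop:lower}(a) with
$(\mu,\omega)=(\lambda,0)$, and Proposition~\ref{prop:upper2}. They give
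\[
 -\frac n{2\lambda}\log t-C\le v(x,t)-\bar v(x,t)\le\frac{c_n}\lambda\log t+C.
\]
Under \CG\ with $\gamma>2$, take $\mu=(t^{-1}\log t)^\alpha$ in
\eqref{eq:pairs}. Proposition~\ref{prop:lower}(a) and
Proposition~\ref{prop:upper} give
\[
 -Ct^\alpha(\log t)^\beta\le v(x,t)-\bar v(x,t)\le Ct^\alpha.
\]
If $A\ge\nu I$, Proposition~\ref{prop:lower}(b) removes the logarithm. For
merely convex $H$, Propositions~\ref{prop:lower}(c) and \ref{prop:upper}
give $|v-\bar v|\le C\sqrt t$.

The constants are independent of $\eta$, so these bounds pass to the limit
$\eta\to0$. Replacing $\rho*g$ by $g$ changes each solution by at most $K$.
Finally, we replace $t$ by $t/\eps$ and multiply by $\eps$.
\end{proof}

\section{Optimality}\label{sec:optimal}
\subsection{Examples without oscillation}
Examples of the kind in Theorem~\ref{thm:optimal}(i), and of order
$\sqrt\eps$, are known; see \cite{QSTY,CDq,LTY}. We include the short
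calculations.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i) and (ii)]
For (i), the Hopf--Cole formula reads
\[
 u^\eps(0,1)=-\frac\eps\lambda\log\Bigl[(2\pi\eps)^{-n/2}
 \int_{\R^n}e^{-(|z|^2/2+\lambda g(z))/\eps}\dd z\Bigr].
\]
The integral is of order $\eps^n$ for $g=\min\{|z|,1\}$. It is of order one
for $g=-\min\{|z|^2,1\}/(2\lambda)$. In both cases $u(0,1)=0$.

For (ii), we have $0\le u\le g$, so $u(0,1)=0$. Let $G$ solve
$G_t=\frac\eps2\Delta G$ with datum $g$. Then $|DG|\le1$ and
$G(0,1)\ge c_1\sqrt\eps$. For $0<\delta\le1$, the function
$\delta G-t\max_{|p|\le\delta}H$ is a subsolution lying below $g$ at time
zero. Hence
\[
 u^\eps(0,1)\ge c_1\delta\sqrt\eps-\max_{|p|\le\delta}H(p).
\]
Take $\delta=(c_1\sqrt\eps/2)^{1/(\gamma-1)}$ for $H=|p|^\gamma$, and
$\delta=1$ for $H=(|p|-1)_+^2$.
\end{proof}

\subsection{A degenerate diffusion that forces the logarithm}
In this example the third coordinate selects the strength of the noise. A
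controller raises that strength through about $|\log\eps|$ levels and gains
from the fluctuation at each level.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(iii)]
\textbf{Construction.}
Let $\cC=\{\sum_{j\ge1}\theta_j4^{-j}:\theta_j=\pm1\}\subset[-\frac13,\frac13]$.
Define $k\in C^2(\R)$ by $k(0)=k'(0)=0$ and
$k''=\dist(\cdot,\cC)^{\gamma-2}$. Put
\[
 \cR_k(r',r)=k(r')-k(r)-k'(r)(r'-r)=\int_r^{r'}(r'-\tau)k''(\tau)\dd\tau.
\]
By self-similarity of $\cC$, every interval $I$ contains a subinterval of
length $c|I|$ that misses $\cC$. On the middle half of that subinterval,
$k''\ge c|I|^{\gamma-2}$. Take for $I$ the half of the segment from $r$ to
$r'$ that is adjacent to $r$. This gives the first of the bounds
\begin{equation}\label{eq:k}
 \cR_k(r',r)\ge c|r'-r|^\gamma\quad(r\in\R),\qquad
 \cR_k(r',r)\le|r'-r|^\gamma\quad(r\in\cC).
\end{equation}
The second follows from $k''(\tau)\le|\tau-r|^{\gamma-2}$ for $r\in\cC$.

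Let $S=|\sin\pi y_3|$, let $\sigma(y)$ be the column $(S,0,0)^T$, and set
\begin{gather*}
 H(y,p)=S^\gamma\bigl(k(p_1)-p_2\bigr)+\dist\bigl(p,[-1,1]^2\times\{0\}\bigr)^\gamma,\\
 g(x)=\min_{r\in\cC}\{rx_1+k(r)x_2\}.
\end{gather*}
Conditions (A) and (G) are clear, and \eqref{eq:k} gives \CG. Since
$H\ge c|p|^\gamma-C$ and $|H_y|\le C(1+|p|^\gamma)$, condition (H) holds.

For $r\in\cC$, the momentum $p^r=(r,k(r),0)$ satisfies $H(\cdot,p^r)=0$, so
$\Hb(p^r)=0$. For each $z$, choose $r$ with $g(z)=p^r\cdot z$. Then
$g(z)+\Lb(-z)\ge0$, and \eqref{eq:HL} gives $u(0,1)\ge0$. The datum is
positively homogeneous, so $u^\eps(0,1)=\eps v(0,T)$. Here $T=1/\eps$, and
$v$ solves \eqref{eq:scaled} with datum $g$. We must show that
$v(0,T)\le-cT^\alpha(\log T)^\beta$.

\smallskip
\noindent\textbf{A control inequality.}
For $r\in\cC$ and $|\zeta|\le1$, we have $H(y,p)\ge b\cdot p-L$, where
\[
 b=\bigl(S^\gamma k'(r),-S^\gamma,\zeta\bigr),\qquad
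 L=S^\gamma\bigl(rk'(r)-k(r)\bigr)+|\zeta|.
\]
Thus $v$ is a subsolution of the Bellman equation with controls
$(r,\zeta)\in\cC\times[-1,1]$. By comparison, it lies below the value
function \cite[Chapter~V]{FS}. So every adapted control, with
$\dd X=-b\dd s+\sigma\dd W$ and $X_0=0$, satisfies
$v(0,T)\le\E[g(X_T)+\int_0^TL\dd s]$.

Let $\bar r$ be any $\cC$-valued random variable, not necessarily adapted.
Pathwise, $g(X_T)\le p^{\bar r}\cdot X_T$. Substituting the equation for $X$
gives
\begin{equation}\label{eq:control}
 v(0,T)\le\E\Bigl[\int_0^T\bigl(S^\gamma\cR_k(\bar r,r)+|\zeta|\bigr)\dd s
 +\bar r\int_0^TS\dd W\Bigr].
\end{equation}

\smallskip
\noindent\textbf{The strategy.}
Let $N=\lfloor c_1\log T\rfloor$, with $c_1$ so small that
$4^N\le T^{\beta/(2\gamma)}$. Divide $[0,T]$ into $N$ blocks of length
$\tau=T/N$. For large $T$ we have $\tau\ge\sqrt T$. For a constant
$c_0\in(0,1]$, the numbers
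\[
 s_j=c_04^j\tau^{-\beta/\gamma}\qquad(1\le j\le N)
\]
are then at most one.

We choose $\zeta$ deterministically. In the first unit of time of block $j$,
it raises the third coordinate of $X$ to the point of $[0,1/2]$ where
$S=s_j$. It vanishes for the rest of the block. Then
$\int_0^T|\zeta|\dd s\le1/2$, and $S\le s_j$ on block $j$. The integrals
$\xi_j$ of $S\dd W$ over the blocks are independent centered Gaussians with
variances at least $s_j^2\tau/2$.

Put $\theta_j=-\operatorname{sign}\xi_j$ for $j\le N$, and $\theta_j=1$ for
$j>N$. Take $\bar r=\sum_j\theta_j4^{-j}$. On block $j$, use the adapted
control
\[
 r=r_j=\sum_{i<j}\theta_i4^{-i}+\sum_{i\ge j}4^{-i}\in\cC.
\]
Then $|\bar r-r_j|\le3\cdot4^{-j}$. By \eqref{eq:k}, the integral of
$S^\gamma\cR_k(\bar r,r_j)$ over block $j$ is at most
$(3c_0)^\gamma\tau^\alpha$. By independence,
\[
 \E[\bar r\xi_j]=-4^{-j}\E|\xi_j|\le-4^{-j}s_j\sqrt{\tau/\pi}
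 =-c_0\pi^{-1/2}\tau^\alpha.
\]
Fix $c_0$ so small that $(3c_0)^\gamma<c_0\pi^{-1/2}$. For large $T$,
inequality \eqref{eq:control} gives
\[
 v(0,T)\le\tfrac12-cN\tau^\alpha=\tfrac12-cT^\alpha N^\beta
 \le-cT^\alpha(\log T)^\beta.\qedhere
\]
\end{proof}

\end{document}
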